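\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{The failure of Kodaira vanishing for Gorenstein terminal
Fano varieties of dimension $O(\sqrt{p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\E{\mathcal{E}}
\def\arrow{\rightarrow}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Let $X$ be a projective variety with Gorenstein terminal singularities.
In characteristic zero, every ample line bundle $L$ on $X$ satisfies
Kodaira vanishing:
$$H^i(X,K_X+L)=0$$
for $i>0$. In characteristic $p$ this can fail even if $X$ is Fano,
meaning that $-K_X$ is ample. One hopes that for Fano varieties the
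failure is limited to primes that are small in terms of the dimension.
This paper is about how large those primes can be.

Haboush and Lauritzen gave the first smooth Fano counterexample, a
6-fold in characteristic 2 \cite{HL, LR, Kovacs}. Waldron and Witaszek
recently gave a smooth Fano 4-fold in characteristic 2 with
$H^1(X,O)\neq 0$ \cite{WW}. For every odd prime $p$, Totaro constructed
a smooth Fano counterexample of dimension $2p-1$. He also found one of
dimension $2p+1$ with $-K_X=2A$ and $H^1(X,A)\neq 0$
\cite[Theorems 3.1 and 2.1]{Totaro}. He asked whether Fano varieties of
dimension $n$, smooth or more general, satisfy Kodaira vanishing once
$p$ is at least some number $p_0(n)$. There are positive results in
dimensions at most 3 \cite{ABL, KT, Jiang}. In all the counterexamples
just mentioned, $p$ is at most about half the dimension.

We show that the characteristic can be as large as a constant times the
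{\it square} of the dimension, if very mild singularities are allowed.
For every prime $p\geq 11$, we construct a Fano variety $X$ over $\F_p$
with
$$\dim X<9\sqrt{2p}+12,\qquad -K_X=2A,\qquad H^1(X,A)\neq 0,$$
where $A$ is a very ample line bundle (Theorem \ref{main}). The
singularities of $X$ are terminal, locally factorial hypersurface
singularities, and the singular locus has codimension greater than
$\sqrt{2p}-2$. So for Gorenstein terminal Fano varieties, no bound
$p_0(n)$ can grow more slowly than $n^2$ (Corollary \ref{quadratic}).
To our knowledge, these are the first Gorenstein Fano varieties with
canonical singularities which violate Kodaira vanishing and have
dimension $o(p)$.

One can keep smoothness by passing from Fano varieties to varieties of
Fano type. For every $p\geq 7$, we find a smooth projective variety of
Fano type, of dimension $\sqrt{2p}+O(p^{1/4})$, with a very ample line
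bundle whose first cohomology is not zero (Theorem \ref{fanotype}).
We do not lower the dimension $2p-1$ for varieties that are both smooth
and Fano. The last section shows that Totaro's construction cannot do
so, and lists some open questions.

The nonzero cohomology comes from the same source as Totaro's, the
Frobenius pullback of the rank-2 bundle on a Grassmannian. That bundle
has degree $p$ on lines, and he offsets this by taking a Grassmannian of
Fano index greater than $p$. We offset it with a bundle of binary forms
of degree $d$, which has degree $d(d+1)/2$ but rank only $d+1$. The two
bundles are coupled by the equation $\sum a_i^ps^it^{d-i}=0$, and the
main work is to bound the singularities of that equation.

The comparison between $d(d+1)/2$ and $p$ goes back to Yasuda. He used
one Jordan block to obtain terminal quotient singularities of dimension
about $\sqrt{2p}$ that are not Cohen-Macaulay \cite{Yasuda}; for
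quotients by $\alpha_p$, see Tonini-Yasuda and Posva \cite{TY, Posva2}.
The estimate behind our proofs is modeled on that one. Our varieties
are Cohen-Macaulay, however, and so the failure of vanishing on them is
not explained by a lack of depth.

\section{Frobenius pullbacks on the Grassmannian}
\label{grass}

Varieties are defined over $\F_p$, and their singularities are studied
over an algebraic closure $k$. We write line bundles additively. For a
vector bundle $\E$ of rank $n$ on a smooth variety $B$, let
$\pi\colon\P(\E)\arrow B$ be the bundle of 1-dimensional quotients. Thus
$\pi_*O(j)=S^j\E$ for $j\geq 0$, and
$$-K_{\P(\E)}=O(n)-\pi^*(K_B+\det\E).$$
Pullbacks are usually omitted from the notation.

For $m\geq 3$, let $\Gr(2,m)$ be the Grassmannian of 2-dimensional
quotients of an $m$-dimensional vector space. Let $Q$ be its universal
quotient bundle, and let $H_0=O(1)=\det Q$. The Grassmannian has
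dimension $2(m-2)$ and canonical bundle $-mH_0$. Write $F$ for the
Frobenius morphism. Then $F^*Q$ is globally generated, with determinant
$pH_0$.

The following lemma is a variant of Totaro's computation
\cite[Theorem 2.1]{Totaro}, which is the case $m=p+2$. We need much
smaller values of $m$.

\begin{lemma}
\label{h1}
For $p\geq 7$ and $m\geq 3$, we have $H^1(\Gr(2,m),(F^*Q)(1))\neq 0$.
\end{lemma}

\begin{proof}
For a binary form $g(s,t)$ of degree $p$, Euler's identity gives
$dg=h\cdot(t\,ds-s\,dt)$ for a form $h$ of degree $p-2$. The map
$g\mapsto h$ yields an exact sequence
$$0\arrow (F^*Q)(1)\arrow (S^pQ)(1)\arrow (S^{p-2}Q)(2)\arrow 0.$$
Suppose that the lemma is false. Then every section of $(S^{p-2}Q)(2)$
lifts to a section of $(S^pQ)(1)$.

Restrict to a plane $\P^2=\Gr(2,3)\subset\Gr(2,m)$. There
$Q=(V\otimes O)/O(-1)$ with $\dim V=3$, and so we have exact sequences
$$0\arrow S^{j-1}V\otimes O(c-1)\arrow S^jV\otimes O(c)
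\arrow (S^jQ)(c)\arrow 0.$$
Thus every section of $(S^jQ)(c)$ on $\P^2$ comes from
$S^jV\otimes H^0(\P^2,O(c))$, and hence extends to $\Gr(2,m)$. It
follows that
$$H^0(\P^2,(S^pQ)(1))\arrow H^0(\P^2,(S^{p-2}Q)(2))$$
is surjective. By the same exact sequences, these spaces have dimensions
$(p+1)(p+3)$ and $3(p-1)(p+2)/2$. The second is larger for $p\geq 7$, a
contradiction.
\end{proof}

For $0<d<p$, define
$$V_d=(S^dQ)^*\otimes O(d).$$
Since $d<p$ and $Q^*(1)\cong Q$, we have $V_d\cong S^dQ$. So $V_d$ is
globally generated, of rank $d+1$, with determinant $\frac{d(d+1)}{2}H_0$.
The identity map of $S^dQ$ gives a map $O(d)\arrow V_d\otimes S^dQ$.
Pull it back by Frobenius and use the inclusion $F^*V_d\subset S^pV_d$
given by $p$th powers. The result is a map
$$\Gamma_d\colon O(pd)\arrow S^pV_d\otimes S^d(F^*Q).$$
A local basis of $Q$ determines local bases $a_0,\ldots,a_d$ of $V_d$
and $s,t$ of $F^*Q$, in which
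$$\Gamma_d=\sum_{i=0}^d a_i^ps^it^{d-i}.$$
This expression is unchanged if we switch $s$ with $t$ and $a_i$ with
$a_{d-i}$.

\section{Log discrepancies and inseparable covers}
\label{logdisc}

We bound discrepancies one valuation at a time, so that no resolution of
singularities is needed. Let $Z$ be a smooth variety over $k$. By a
{\it divisorial valuation on $Z$} we mean $v=c\cdot\ord_E$, where $c$ is
a positive rational number and $E$ is a prime divisor on a normal
variety with a birational morphism to $Z$. In particular, $v\geq 0$ on
regular functions. Writing $a(E,Z)$ for the discrepancy, the {\it log
discrepancy} of $v$ is
$$\ld_Z(v)=c\,(1+a(E,Z)).$$

\begin{lemma}
\label{jacobian}
Let $v$ be a divisorial valuation on an affine space $Z$ with
coordinates $x_1,\ldots,x_n$. Let $g_1,\ldots,g_n$ be functions whose
Jacobian determinant $J$ is not zero. Then
$$\ld_Z(v)\geq v(g_1)+\cdots+v(g_n)-v(J).$$
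\end{lemma}

\begin{proof}
The form
$$\frac{dg_1}{g_1}\wedge\cdots\wedge\frac{dg_n}{g_n}
=\frac{J}{g_1\cdots g_n}\,dx_1\wedge\cdots\wedge dx_n$$
has at most a simple pole along $E$.
\end{proof}

\begin{lemma}
\label{cover}
Let $Z$ be an affine space, two of whose coordinates are called $s$ and
$t$. Let $Z'$ be the affine space with the same coordinates, except that
$s$ is replaced by $\xi$. Map $Z'$ to $Z$ by $s=t\xi^p$, and let
$D=\partial/\partial\xi$. Let $v$ be a divisorial valuation on $Z$ with
$v(s)\geq v(t)$. Then $v$ extends uniquely to a divisorial valuation on
$Z'$, and there is a rational number $e$ such that
$$v(Dg)\geq v(g)-e\quad\text{for all }g\in k(Z')$$
and
$$\ld_Z(v)=\ld_{Z'}(v)+v(t)+(p-1)e.$$
\end{lemma}

\begin{proof}
Let $Z_1$ be the affine space obtained from $Z$ by replacing the
coordinate $s$ by $s/t$. Then $v$ is a divisorial valuation on $Z_1$,
and $\ld_Z(v)=\ld_{Z_1}(v)+v(t)$. The morphism $Z'\arrow Z_1$ is the
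quotient by $D$. It is finite and purely inseparable of degree $p$, so
$v$ extends uniquely. Let $E$ and $E'$ be the corresponding divisors
over $Z_1$ and $Z'$. After scaling, we can assume that $v=\ord_{E'}$.

Let $\varpi$ be a local equation for $E'$. Near the generic point of
$E'$, write $D=\varpi^nD_0$, where $D_0$ is a regular vector field that
does not vanish identically along $E'$. The canonical bundle formula of
Rudakov and Shafarevich \cite{RS} has the following consequence
\cite[Theorem 4.2.5]{Posva1}:
$$\rho\cdot a(E,Z_1)=a(E',Z')-(p-1)n.$$
Here $\rho$ is the ramification index of $E'$ over $E$. It is 1 if $D_0$
is tangent to $E'$, and $p$ otherwise.

In the first case, $v(Dg)\geq v(g)+n$ and
$\ld_{Z_1}(v)=\ld_{Z'}(v)-(p-1)n$, and we take $e=-n$. In the second
case, $v(Dg)\geq v(g)+n-1$ and
$$\ld_{Z_1}(v)=p\,(1+a(E,Z_1))=\ld_{Z'}(v)+(p-1)(1-n),$$
and we take $e=1-n$.
\end{proof}

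Here is how the lemma applies to $\Gamma_d$. Suppose that
$a_0,\ldots,a_d$ are among the other coordinates of $Z$, where $d<p$. On
$Z'$ we have
\begin{equation}
\label{power}
\Gamma_d=t^df^p,\qquad\text{where } f=\sum_{i=0}^d a_i\xi^i.
\end{equation}
The function $D^jf$ is $j!\,a_j$ plus terms involving only $\xi$ and
$a_{j+1},\ldots,a_d$. So we can use $f,Df,\ldots,D^df$ as coordinates on
$Z'$ in place of $a_0,\ldots,a_d$. Lemma \ref{cover} gives
\begin{equation}
\label{chain}
v(D^jf)\geq v(f)-je.
\end{equation}
Thus, when $v(f)$ is large, either many coordinates have large valuation
or $e$ is large. Either way, the log discrepancy is large.

\section{Gorenstein terminal Fano varieties}

\begin{theorem}
\label{main}
Let $p\geq 11$ be a prime number. There is a Fano variety $X$ over
$\F_p$, of dimension less than $9\sqrt{2p}+12$, with a very ample line
bundle $A$ such that $-K_X=2A$ and $H^1(X,A)\neq 0$.

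The variety $X$ is a hypersurface in a smooth projective variety. It is
terminal and locally factorial, and its singular locus has codimension
greater than $\sqrt{2p}-2$.
\end{theorem}

Since $A=K_X+3A$, the very ample line bundle $3A$ violates Kodaira
vanishing. The dimension is less than $2p-1$ for all $p\geq 53$, and less
than $p$ for all $p\geq 191$. For $p=1009$, for instance, $X$ has
dimension 370, compared with $2p-1=2017$.

\begin{corollary}
\label{quadratic}
Let $n\geq 13$, and let $p$ be any prime number at most $(n-12)^2/162$.
Then Kodaira vanishing fails for some ample line bundle on a Fano
$n$-fold over $\F_p$ with at most terminal hypersurface singularities.
\end{corollary}

\begin{proof} (Corollary \ref{quadratic})
There is such a variety $X$ of some dimension $n-j\leq n$, with an ample
line bundle $L$ such that $H^1(X,K_X+L)\neq 0$. This follows from
Theorem \ref{main} if $p\geq 11$, and from \cite[Theorem 3.1]{Totaro} if
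$p\leq 7$. By the K\"unneth formula, $L\boxtimes O(j+1)$ violates Kodaira
vanishing on $X\times\P^j$.
\end{proof}

\begin{proof} (Theorem \ref{main})
A prime greater than 3 is not a triangular number. So there is a unique
positive integer $d$ with
$$\frac{d(d-1)}{2}<p<\frac{d(d+1)}{2}.$$
We have $5\leq d<p$ and $|d-\sqrt{2p}|<1$. Put
$$\tau=\frac{d(d+1)}{2},\qquad b=\lceil p/d\rceil,\qquad r=bd-p,
\qquad m=\tau-p+2d+2.$$
Then $1\leq r\leq d-1$ and $d/2\leq b\leq d/2+1$. In particular, the
number $l=4b-d-1$ is at least $r$.

We build a tower of two projective bundles over $\Gr(2,m)$. The first is
$M_1=\P(\E_1)$, with tautological line bundle $H_1$, where
$$\E_1=V_d\oplus O(dH_0)^{\oplus 2}\oplus O^{\oplus l}.$$
Call the coordinates belonging to these three summands
$(a_0,\ldots,a_d)$, $(z_1,z_2)$, and $(w_1,\ldots,w_l)$. The second is
$M=\P(\E_2)\arrow M_1$, with tautological line bundle $H_2$, where
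$$\E_2=(F^*Q)(bH_1)\oplus O(bH_1)^{\oplus 2}
\oplus O(pH_0)^{\oplus (d-2)}.$$
Call the coordinates belonging to these summands $(s,t)$, $(u_1,u_2)$,
and $(y_1,\ldots,y_{d-2})$. On $M$ we have global sections of the
following line bundles:
$$\begin{array}{c|c|c|c|c}
w_i & z_i & u_i & y_i & \Gamma_d\\ \hline
H_1 & H_1-dH_0 & H_2-bH_1 & H_2-pH_0 & dH_2-rH_1-pdH_0.
\end{array}$$
The sections $z_i^pu_i^d$ belong to the same line bundle as $\Gamma_d$.
So we can define a hypersurface $X\subset M$ in the linear system
$|dH_2-pdH_0|$ by
\begin{equation}
\label{equation}
w_1\cdots w_r\bigg(\sum_{i=0}^d a_i^ps^it^{d-i}+z_1^pu_1^d+z_2^pu_2^d\bigg)
+y_1^d+\cdots+y_{d-2}^d=0.
\end{equation}

The bundle $\E_1$ has rank $4b+2$ and determinant $(\tau+2d)H_0$. The
bundle $\E_2$ has rank $d+2$ and determinant $4bH_1+(d-1)pH_0$. Using
$\tau-p\leq d-1$, we find that
$$\dim X=2(\tau-p)+5d+4b+1\leq 9d+3<9\sqrt{2p}+12.$$
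Also,
\begin{align*}
-K_M&=(d+2)H_2+2H_1+(m-\tau-2d-(d-1)p)H_0,\\
-K_M-X&=2H_2+2H_1+(m-\tau-2d+p)H_0\\
&=2(H_0+H_1+H_2).
\end{align*}
Let $A=H_0+H_1+H_2$, so that $-K_X=2A$ by adjunction. Since $\E_1$ and
$\E_2$ are globally generated, $H_0$, $H_1$, and $H_2$ embed $M$ in a
product of three projective spaces. Therefore $A$ is very ample.

Next, we compute cohomology. The line bundles $-X$ and $A-X$ have degrees
$-d$ and $1-d$ on the fibers $\P^{d+1}$ of $M\arrow M_1$, and so all their
cohomology groups vanish. It follows that $H^0(X,O)=\F_p$ and
$$H^1(X,A)=H^1(M,A)=H^1(M_1,\E_2(H_0+H_1)).$$
The first summand of $\E_2$ contributes
$$H^1(\Gr(2,m),(F^*Q)(1)\otimes S^{b+1}\E_1).$$
The trivial line bundle is a summand of $\E_1$, and hence of
$S^{b+1}\E_1$. By Lemma \ref{h1}, we conclude that $H^1(X,A)\neq 0$.

It remains to study the singularities. Fix one of the standard affine
charts of the Grassmannian, together with a basis of $Q$ on it. Let $Z$
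be the affine space whose coordinates are those of this chart and all the
variables $a_i,z_i,w_i,s,t,u_i,y_i$. Write
$$G=\Gamma_d+z_1^pu_1^d+z_2^pu_2^d,\qquad \Psi=w_1\cdots w_rG,\qquad
\Phi=\Psi+\sum_{i=1}^{d-2}y_i^d,$$
and let $\widehat{X}=\{\Phi=0\}\subset Z$. Every point of $X$ over the
chart has a neighborhood $U$ such that $U\times (G_m)^2$ is isomorphic to
an open subset of $\widehat{X}$. So it suffices to bound the singular
locus and the discrepancies of $\widehat{X}$.

Since $d$ is prime to $p$, all the $y_i$ vanish at a singular point of
$\widehat{X}$, and then $\Psi$ and $d\Psi$ vanish as well. The singular
locus of $\{G=0\}$ lies in $\{z_1u_1=z_2u_2=0\}$, so $G$ is square-free,
and hence so is $\Psi$. Therefore the singular locus of $\widehat{X}$ has
codimension at least $(d-2)+2$ in $Z$. That is, the singular locus of $X$
has codimension at least $d-1$, a number which is at least 4 and greater
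than $\sqrt{2p}-2$. So $X$ is normal, and it is geometrically integral
because $H^0(X,O)=\F_p$. It is locally factorial by Grothendieck's theorem
on local complete intersections that are regular in codimension 3
\cite[XI, Corollaire 3.14]{SGA2}.

The key point is the following inequality. Let $v=\ord_E$, for a divisor
$E$ over $Z$ whose center lies in $\{y_1=\cdots=y_{d-2}=0\}$. We claim
that
\begin{equation}
\label{key}
\ld_Z(v)-v(\Phi)\geq 2.
\end{equation}

Let $\mu=\min_i v(y_i)\geq 1$, say $\mu=v(y_1)$. We first account for the
variables $y_i$, in the manner of the Thom-Sebastiani formula. We will
apply Lemma \ref{jacobian} to a list of functions that do not involve the
$y_i$, followed by either $y_1,\ldots,y_{d-2}$ or
$\Phi,y_2,\ldots,y_{d-2}$. The Jacobian matrix is block triangular, and
$\partial\Phi/\partial y_1=d\cdot y_1^{d-1}$. So the last $d-2$ functions
contribute at least $(d-2)\mu$ for the first choice, and at least
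$v(\Phi)+(d-3)\mu-(d-1)\mu$ for the second. This gives two inequalities
\begin{equation}
\label{two}
\ld_Z(v)\geq \beta+(d-2)\mu,\qquad \ld_Z(v)\geq \beta+v(\Phi)-2\mu,
\end{equation}
where $\beta$ is a lower bound for all the remaining terms, to be chosen
below. If $v(\Psi)<d\mu$, then $v(\Phi)=v(\Psi)$ and we use the first
inequality. If $v(\Psi)\geq d\mu$, we use the second. In both cases, we
find that
\begin{equation}
\label{sum}
\ld_Z(v)-v(\Phi)\geq \beta-\frac{2}{d}\,v(\Psi)
\quad\text{and}\quad
\ld_Z(v)-v(\Phi)\geq \beta-v(\Psi)+(d-2)\mu.
\end{equation}

Suppose first that $v(z_iu_i)=0$ for some $i$. For the list of functions,
take the coordinates of $Z$ other than the $y_j$, with $u_i$ replaced by
$G$. The derivative $\partial G/\partial u_i=d\cdot z_i^pu_i^{d-1}$ has
valuation zero. So (\ref{two}) holds with
$\beta=v(G)+v(w_1\cdots w_r)=v(\Psi)$. The second inequality in
(\ref{sum}) then proves (\ref{key}).

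Now suppose that $v(z_1u_1)\geq 1$ and $v(z_2u_2)\geq 1$. By the symmetry
of $\Gamma_d$, we can assume that $v(s)\geq v(t)$. Pass to the cover $Z'$
of Lemma \ref{cover}, using the coordinates $f,Df,\ldots,D^df$ in place of
the $a_i$. By (\ref{power}),
$$G=t^df^p+z_1^pu_1^d+z_2^pu_2^d,\qquad
\frac{\partial G}{\partial t}=d\cdot\frac{\Gamma_d}{t}.$$
For the list of functions, take the coordinates of $Z'$ other than the
$y_j$, but replace $t$ by $G$ if $v(G)>v(\Gamma_d)$. Put
$\kappa=\max\{0,v(G)-v(\Gamma_d)\}$. Lemma \ref{jacobian} on $Z'$,
combined with Lemma \ref{cover}, shows that (\ref{two}) holds with
$$\beta=2v(t)+\kappa+\sum_{j=0}^d v(D^jf)+(p-1)e+v(w_1\cdots w_r)+2.$$
The last term comes from the four coordinates $z_1,u_1,z_2,u_2$.

Define $\theta$ by $p-1=d(d-1)/2+\theta d$. By the choice of $d$, we have
$0\leq\theta<1$ and
$$d+\theta=\frac{\tau+p-1}{d}\geq\frac{2p}{d}.$$
Since $v(D^df)\geq 0$, inequality (\ref{chain}) gives
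\begin{align*}
\sum_{j=0}^d v(D^jf)&\geq \sum_{j=0}^{d-1}(v(f)-je)+\theta\,(v(f)-de)\\
&=(d+\theta)\,v(f)-(p-1)e.
\end{align*}
So the terms involving $e$ cancel. Since $v(f)$, $\kappa$, and the
$v(w_i)$ are nonnegative, we obtain
\begin{align*}
\beta&\geq \frac{2}{d}\Big(d\cdot v(t)+p\cdot v(f)+\kappa
+v(w_1\cdots w_r)\Big)+2\\
&=\frac{2}{d}\Big(v(\Gamma_d)+\kappa+v(w_1\cdots w_r)\Big)+2\\
&\geq \frac{2}{d}\,v(\Psi)+2.
\end{align*}
The first inequality in (\ref{sum}) now completes the proof of
(\ref{key}).

Finally, we deduce that $\widehat{X}$ is terminal, by the easy direction
of adjunction. Let $P$ be an exceptional divisor over $\widehat{X}$. Its
discrepancy is positive if its center meets the smooth locus. So assume
that the center lies in the singular locus, where all the $y_i$ vanish.

By Zariski's lemma \cite[Lemma 2.45]{KM}, if we blow up the center of $P$
repeatedly, then after some number $n\geq 1$ of steps the local ring at
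the generic point of the center is the valuation ring of $P$. Perform the
same blow-ups on $Z$, each time first shrinking around the generic point
of the center to make the center smooth. We obtain a birational morphism
$g\colon Z_n\arrow Z$ with $Z_n$ smooth, such that $P$ is a divisor on the
strict transform $\widehat{X}_n$, and $\widehat{X}_n$ is regular at the
generic point of $P$. Write
$$K_{Z_n}+\widehat{X}_n=g^*(K_Z+\widehat{X})+\sum c_iE_i,$$
with $E_i$ the exceptional divisors. Each $E_i$ has the same center on
$Z$ as $P$, and so (\ref{key}) says that $c_i\geq 1$. The last exceptional
divisor contains $P$. Restricting to $\widehat{X}_n$, we see that $P$ has
discrepancy at least 1. Thus $\widehat{X}$ is terminal, and therefore so
is $X$.
\end{proof}

\section{Smooth varieties of Fano type}

A normal projective variety $Y$ is of {\it Fano type} if there is an
effective $\Q$-divisor $\Delta$ such that $(Y,\Delta)$ is klt and
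$-(K_Y+\Delta)$ is ample. In characteristic zero, ample line bundles on
such a variety have no higher cohomology, by Kawamata-Viehweg vanishing.
In this section we use the divisors $\{\Gamma_d=0\}$ as a boundary,
instead of building them into the equation of a variety. The resulting
examples are smooth and have smaller dimension.

\begin{theorem}
\label{fanotype}
Let $p\geq 7$ be a prime number. There is a smooth projective variety $Y$
of Fano type over $\F_p$, of dimension less than $\sqrt{2p}+3p^{1/4}+7$,
with a very ample line bundle $A$ such that $H^1(Y,A)\neq 0$.

More precisely, whenever $p-1=\sum_i d_i(d_i+1)/2$ for positive integers
$d_i$, there is such a variety of dimension $3+\sum_i(d_i+1)$.
\end{theorem}

For example, one gets dimension 8 for $p=11$, dimension 15 for $p=67$, and
dimension 57 for $p=1009$.

\begin{proof}
We begin with the second statement. Work over $\P^2=\Gr(2,3)$. Let
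$N=\sum_i(d_i+1)$, and define
$$\E=O\oplus\bigoplus_i V_{d_i},\qquad Y=\P(\E)\times_{\P^2}\P(F^*Q).$$
Then $Y$ is smooth of dimension $N+3$. Let $H_1$ and $H_2$ be the
tautological line bundles of the two factors. The line bundle
$A=H_0+H_1+H_2$ is very ample, since $\E$ and $F^*Q$ are globally
generated. By Lemma \ref{h1},
$$H^1(Y,A)=H^1(\P^2,\E\otimes (F^*Q)(1))\neq 0.$$

Let $\Delta_i\subset Y$ be the zero divisor of $\Gamma_{d_i}$, formed with
the coordinates of the $i$th summand $V_{d_i}$. Its class is
$pH_1+d_iH_2-pd_iH_0$. Put
$$\Delta=\sum_i\frac{d_i+1}{p}\,\Delta_i.$$
Since $\det\E=(p-1)H_0$, we have
\begin{align*}
-K_Y&=(N+1)H_1+2H_2+(4-2p)H_0,\\
\Delta&\sim_{\Q} NH_1+\frac{2(p-1)}{p}H_2-2(p-1)H_0.
\end{align*}
So $-(K_Y+\Delta)\sim_{\Q}2H_0+H_1+(2/p)H_2$, which is ample.

We claim that $(Y,\Delta)$ is log canonical. As in the proof of Theorem
\ref{main}, it suffices to check this on the affine space $Z$ whose
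coordinates are those of a chart of $\P^2$ together with the homogeneous
coordinates of both fibers. Let $v$ be a divisorial valuation on $Z$. By
symmetry, we can assume that $v(s)\geq v(t)$. On the cover $Z'$ of Lemma
\ref{cover}, write $\Gamma_{d_i}=t^{d_i}f_i^p$ as in (\ref{power}). The
functions $t$ and $D^jf_i$, for all $i$ and $0\leq j\leq d_i$, are part of
a coordinate system on $Z'$. By Lemmas \ref{jacobian} and \ref{cover} and
inequality (\ref{chain}),
\begin{align*}
\ld_Z(v)&\geq 2v(t)+(p-1)e+\sum_i\sum_{j=0}^{d_i}(v(f_i)-je)\\
&=2v(t)+\sum_i(d_i+1)\,v(f_i).
\end{align*}
This is at least
$$v(\Delta)=\frac{2(p-1)}{p}\,v(t)+\sum_i(d_i+1)\,v(f_i),$$
which proves the claim. Since $Y$ is smooth, $(Y,(1-\epsilon)\Delta)$ is
klt for small rational $\epsilon>0$, and $-(K_Y+(1-\epsilon)\Delta)$ is
still ample. So $Y$ is of Fano type.

For the first statement, take $d_1$ as large as possible with
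$d_1(d_1+1)/2\leq p-1$. Then $d_1<\sqrt{2p}$, and the remainder
$p-1-d_1(d_1+1)/2$ is at most $d_1$. By Gauss, the remainder is a sum of
at most three triangular numbers $d_i(d_i+1)/2$. The squares of these
$d_i$ add up to at most $2d_1$, and so their sum is at most
$\sqrt{6d_1}<3p^{1/4}$. The bound on the dimension follows.
\end{proof}

The variety $Y$ is a $\P^N$-bundle over the smooth 3-fold $W=\P(F^*Q)$,
which is the hypersurface $x_0^py_0+x_1^py_1+x_2^py_2=0$ in
$\P^2\times\P^2$. The line bundle $-K_W=O(3-p,2)$ has negative degree on
the fibers of the second projection, so $W$ is not of Fano type. Thus, for
every $p\geq 7$, a projective bundle can be of Fano type although its base
is not. Tanaka found examples of this kind over imperfect fields of
characteristic 2 and 3 \cite[Theorem 1.4]{Tanaka}.

\section{Open questions}

Can a variety that is both smooth and Fano violate Kodaira vanishing in
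dimension $o(p)$? We do not know. The following lemma shows that the
dimension $2p-1$ cannot be improved by the construction in \cite{Totaro},
which is the case $B=\Gr(2,m)$ and $\E=Q$.

\begin{lemma}
Let $\E$ be a rank-2 bundle on a smooth Fano variety $B$ in characteristic
$p$. Let $Y=\P(\E)$ and $T=-K_{Y/B}$. Suppose that $Y$ satisfies Kodaira
vanishing and that $H^0(Y,jT)=0$ for $0<j<p$. If $\P(F^*\E)$ is Fano, then
its dimension is at least $2p-1$.
\end{lemma}

\begin{proof}
The relative Frobenius $Y\arrow\P(F^*\E)$ pulls the anticanonical bundle
back to $-K_B+pT$. So $-K_B+jT$ is ample on $Y$ for $0<j\leq p$. We have
$jT=K_Y+(-K_B+(j+1)T)$. By Kodaira vanishing, the polynomial
$h(j)=\chi(Y,jT)$ satisfies $h(0)=1$ and $h(1)=\cdots=h(p-1)=0$.

For $j\geq 0$, the pushforward of $jT$ to $B$ is
$S^{2j}\E\otimes(\det\E)^{-j}$, which has the same Chern character as its
dual. So relative duality gives $h(-1-j)=-h(j)$. Thus $h$ also vanishes at
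$-2,\ldots,-p$ and at $-1/2$. A nonzero polynomial with $2p-1$ zeros has
degree at least $2p-1$, and the degree of $h$ is at most $\dim Y$.
\end{proof}

In the other direction, is the exponent in Corollary \ref{quadratic}
optimal? That is, is there a constant $C$ such that Gorenstein terminal
Fano varieties of dimension $n$ satisfy Kodaira vanishing in every
characteristic $p>Cn^2$? One can ask the same about the higher cohomology
of ample line bundles on varieties of Fano type. There, Theorem
\ref{fanotype} shows that $C$ would have to be at least $1/2$.

\end{document}
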